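\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ze}{\mathcal{Z}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\title[Hilbert completions of skein algebras]
{The irreducible decomposition of the Hilbert completion of a Kauffman bracket skein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real $A$ with $0<|A|<1$, the mapping class group of a punctured surface acts unitarily on a Hilbert completion of the Kauffman bracket skein algebra. We decompose this representation into irreducibles, answering a question of Costantino and Martelli for all these values of $A$. When generic values are assigned to the loops around the punctures, the complement of the constants has exactly two irreducible summands under the pure mapping class group, or one in genus $0$. As an application, the whole representation has no infinite-dimensional irreducible subrepresentation, in contrast with the case $A=0$.
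\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket began as a way to calculate the Jones polynomial. It also attaches to an oriented surface $\Sigma$ an algebra $\Sk(\Sigma)$, on which the mapping class group $\M(\Sigma)$ acts. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} constructed an invariant trace on this algebra. For punctured $\Sigma$ and real $A$, Costantino and Martelli \cite{CM} showed that the trace gives a positive definite form. They obtained an analytic family of unitary representations $\rho_A$, $A\in[-1,1]$. The representation $\rho_0$ permutes the multicurves, and $\rho_{-1}$ is the action on $L^2$ of the $\mathrm{SU}(2)$-character variety.

Goldman observed that the representation on the character variety is reducible \cite{G2} and asked for its irreducible constituents \cite{G1}. Costantino and Martelli asked whether $\rho_A$ splits into irreducibles, and what the decomposition is \cite[Question 1.9]{CM}. They settled the case $A=0$, where $\rho_0$ is a direct sum of infinitely many irreducibles, finitely many for each orbit of multicurves \cite[Theorem 1.10]{CM}. We know of no earlier answer for any $A$ with $0<|A|<1$. Here we give the answer for all such $A$ and all punctured surfaces. We do not treat the endpoints $A=\pm1$.

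Let $\Sigma$ have genus $g$ and $n\geq1$ punctures. The loops around the punctures are central, and the completion $\Hi$ of $\Sk(\Sigma)$ is a direct integral of spaces $\Hi_\theta$, $\theta\in(0,\pi)^n$, on which the $i$-th loop equals $-2\cos\theta_i$. The pure mapping class group $\PM(\Sigma)$ preserves the splitting
\begin{equation}\label{eq_split}
\Hi_\theta=\C\oplus\Hi_\theta^+\oplus\Hi_\theta^-.
\end{equation}
Here $\C\oplus\Hi^+_\theta$ is spanned by the multicurves which are null-homologous modulo $2$ in the closed surface, and $\Hi_\theta^-$ by the other multicurves. In Theorem \ref{thm_main} we prove that \emph{the non-zero summands in \eqref{eq_split} are irreducible whenever $\pi,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$}. Each infinite-dimensional summand determines $|A|$, and determines $\theta$ up to finitely many choices. It follows that
\begin{equation}\label{eq_integral}
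\rho_A\simeq\mathcal{B}\oplus\int^{\oplus}_{\theta_1<\dots<\theta_n}
\bigl(\Ind\,\Hi_\theta^+\oplus\Ind\,\Hi_\theta^-\bigr)\,d\theta ,
\end{equation}
where $\mathcal B$ is the closure of the polynomials in the puncture loops and $\Ind$ is induction from $\PM(\Sigma)$ to $\M(\Sigma)$. Every irreducible subrepresentation of $\rho_A$ lies in $\mathcal B$. Thus $\rho_A$ is not a direct sum of irreducibles. See Corollary \ref{cor_main}.

The method has points in common with Tsuji's study of the skein algebra near $A=-1$. In \cite{T2} he uses two tools. The first is his formula \cite{T1} for a Dehn twist,
\begin{equation}\label{eq_tsuji}
t_c=\exp\Bigl(\frac{\mathrm{arccosh}^2(-L_c/2)-\mathrm{arccosh}^2(-R_c/2)}{4\log(-A)}\Bigr),
\end{equation}
where $L_c$ and $R_c$ are left and right multiplication by $c$. The second is a pairing whose leading terms detect the graded pieces of a filtration. We use a form of the first at a fixed real value of $A$, and our pairing below resembles the second. In section \ref{sec_twist}, formula \eqref{eq_tsuji} becomes a diagonalization of $t_c$. In section \ref{sec_four} we apply it to two curves $x,y$ in a four-holed sphere and expand the pairing
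\[
\vartheta_N(f,h)=\langle t_x^N f,\bar h\rangle
\]
of two functions of $y$ as $N\to\infty$. The terms of the expansion detect the degree of a polynomial in $y$. Since $\vartheta_N$ depends only on the unitary representation, an equivalence of representations must preserve polynomials and their degrees, and this determines it. In section \ref{sec_main} we pass from four-holed spheres to $\Sigma$.

The difference operators which appear below are known from the work of March\'e and Paul \cite{MP} and of Detcherry and Santharoubane \cite{DS}. Hilbert spaces of the same kind occur in the Schur quantization of Gaiotto and Teschner \cite{GT}.

\section{Definitions and known facts}

Throughout, $\Sigma$ is a closed connected oriented surface $\overline\Sigma$ of genus $g$ with $n\geq1$ points removed, and $3g-3+n\geq1$. The number $A$ is real, $0<|A|<1$, and $q=A^2$. A \emph{curve} is an essential non-peripheral simple closed curve. We define polynomials $T_j,U_j$ by
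\[
T_j(X+X^{-1})=X^j+X^{-j},\qquad U_j(X+X^{-1})=\frac{X^{j+1}-X^{-j-1}}{X-X^{-1}}.
\]
We write $(a)_\infty=\prod_{j\geq0}(1-aq^{2j})$. Signs $\pm$ inside this symbol indicate the product over all choices.

\subsection{The skein algebra and its trace}
The complex skein algebra $\Sk(\Sigma)$ has the multicurves as a basis. Let $a\mapsto\bar a$ be the antilinear automorphism fixing them. To define the Yang--Mills trace $\YM$, cut $\Sigma$ into a disc along ideal arcs, project the strands crossing each arc onto the colour $0$, and evaluate in the disc. This is an $\M(\Sigma)$-invariant trace \cite{BFK}. The form $\langle a,b\rangle=\YM(a\bar b)$ is positive definite, and the action on the completion $\Hi$ is $\rho_A$ \cite[Proposition 1.3]{CM}.

\subsection{The distribution of a pants decomposition}
Let $P$ be a pants decomposition, and let $\widehat P$ consist of $P$ and the puncture loops. We regard $e\in\widehat P$ as the function $-(X_e+X_e^{-1})$, where $X_e=\exp(i\omega_e)$ and $\omega_e\in[0,\pi]$. Put $d\nu=\frac2\pi\sin^2\omega\,d\omega$ and
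\begin{equation}\label{eq_Z}
Z(X_1,X_2,X_3)=\sum_{j\geq0}\frac{\prod_{l=1}^3U_j(X_l+X_l^{-1})}{U_j(q+q^{-1})}
=C_q\frac{\prod_{l=1}^3(q^2X_l^{\pm2})_\infty}{(qX_1^{\pm1}X_2^{\pm1}X_3^{\pm1})_\infty},
\end{equation}
where $C_q>0$. The second equality is a case of Bailey's ${}_6\psi_6$ sum, and appears in this form in \cite{GRRY}. In particular $Z$ is positive on the unit torus and holomorphic near it.

\begin{lemm}\label{lemm_measure}
For $h\in\C[\widehat P]$ we have $\YM(h)=\int h\,d\mu_P$, where
\[
d\mu_P=\prod_vZ_v\prod_{e\in\widehat P}d\nu(\omega_e).
\]
Here $v$ runs over the pairs of pants, and $Z_v$ is $Z$ evaluated at the three boundary variables of $v$.
\end{lemm}

\begin{proof}
We use the shadow formula, cf.\ \cite{FK}. Put $\Delta_j=(-1)^jU_j(q+q^{-1})$. Given a multicurve, expand the projection on each arc in the normalized basis of fusion paths. This colours the intervals between the strands. In the disc, a term vanishes unless the colour $j$ is constant on each region, and then a region with $k$ boundary intervals contributes $\Delta_j^{1-k/2}$. After regluing we obtain
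\[
\sum_j\prod_R\Delta_{j(R)}^{\chi(R)}.
\]
The sum is over colourings of the complementary regions $R$ by non-negative integers which change by $\pm1$ across each strand and vanish at the punctures.

For the multicurve $\prod e^{k_e}$, the $k_e$ strands between colours $j$ and $j'$ contribute $\int(X_e+X_e^{-1})^{k_e}U_jU_{j'}\,d\nu$, and the pair of pants $v$ contributes $\Delta_{j_v}^{-1}$. The signs agree with the statement because $\sum k_e\equiv\sum j_v \bmod 2$.
\end{proof}

\subsection{The four-holed sphere and Askey--Wilson polynomials}\label{subsec_AW}
Let $S$ be a four-holed sphere. Specialize its boundary loops to $p_i=-(u_i+u_i^{-1})$, where $s=(u_1,\dots,u_4)$ and $|u_i|=1$. Given curves $x,y$ meeting twice, number the boundary so that $x$ separates $\{1,2\}$ from $\{3,4\}$ and $y$ separates $\{2,3\}$ from $\{1,4\}$. Let $\Ze_x$ be the multiset of the eight numbers $u_1^{\pm1}u_2^{\pm1}$, $u_3^{\pm1}u_4^{\pm1}$. Put
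\begin{align*}
\beta(X)&=\frac{(X+X^{-1})(p_1p_3+p_2p_4)-(q+q^{-1})(p_2p_3+p_1p_4)}{(X+X^{-1})^2-(q+q^{-1})^2},\\
\gamma(X)&=\frac{\prod_{\zeta\in\Ze_x}(1-q\zeta X)}{(1-X^2)(1-q^2X^2)^2(1-q^4X^2)}.
\end{align*}
We have $\beta(0)=0$, $\gamma(0)=1$, $\beta(X^{-1})=\beta(X)$ and $\gamma(X^{-1})=\gamma(q^{-2}X)$.

By \cite{BP}, the specialized skein algebra of $S$ is Zhedanov's Askey--Wilson algebra. For non-real $X$ it acts by band matrices indexed by $\Z$, as follows \cite{Zh}; see also \cite{MP}. Put $X_j=q^{2j}X$. Then $-x$ is diagonal with entries $X_j+X_j^{-1}$, and $-y$ is the tridiagonal matrix $\J=\J(X)$ with
\[
\J_{jj}=\beta(X_j),\qquad\J_{j,j+1}=1,\qquad\J_{j+1,j}=\gamma(X_j).
\]

Let $\zeta\in\Ze_x$ be non-real. After inverting some $u_i$ and exchanging the sides of $x$, we may write $\zeta=u_1u_2$. As $\gamma(q^{-1}\zeta)=0$, the matrix $\J(q\zeta)$ is block triangular. Its block $J_\zeta$ with indices $j\geq0$ is the recurrence matrix of the monic Askey--Wilson polynomials $r_m(Y+Y^{-1})$ with base $q^2$ and parameters
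\[
(a_1,a_2,a_3,a_4)=(qu_2u_3,\ qu_2u_3^{-1},\ qu_1u_4,\ qu_1u_4^{-1}).
\]
We need two properties of these polynomials, valid for complex parameters of modulus less than $1$; see \cite{AW} and \cite[\S7.5]{GR}.

\begin{prop}\label{prop_AW}
\begin{enumerate}
\item The $r_m$ are orthogonal, with non-zero square norms, for the bilinear form given by the complex measure
\[
\frac{(q^2Y^{\pm2})_\infty}{\prod_l(a_lY^{\pm1})_\infty}\,d\nu(\omega),\qquad Y=\exp(i\omega).
\]
\item For $|Y|<1$ we have $\lim_{m\to\infty}Y^mr_m(Y+Y^{-1})=\prod_l(a_lY)_\infty/(Y^2)_\infty$.
\end{enumerate}
\end{prop}

\section{The Dehn twist and the trace}\label{sec_twist}

\subsection{The filtration by intersection number}
Fix a pants decomposition $P$. Put $\F=\C(X_e:e\in P)$ and $\Sk_\F=\F\otimes_{\C[P]}\Sk(\Sigma)$, where $\C[P]$ acts by left multiplication. This is a right $\Sk(\Sigma)$-module, and the twists along the curves of $P$ act on it $\F$-linearly.

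\begin{lemm}\label{lemm_modes}
Let $a\in\Sk(\Sigma)$.
\begin{enumerate}
\item In $\Sk_\F$ we have a finite sum $a=\sum_{k\in\Z^P}a_k$, where
\[
a_ke=-(q^{k_e}X_e+q^{-k_e}X_e^{-1})a_k\qquad(e\in P).
\]
The denominators of $a_k$ vanish only where some $X_e$ is real. For one of the two directions of twisting,
\begin{equation}\label{eq_eigen}
t_ea_k=X_e^{k_e}(-A)^{k_e^2}a_k .
\end{equation}
\item There is a product $D$ of factors $e^2-(A^m+A^{-m})^2$, with $e\in P$ and $m\geq1$, such that
\[
Da=h+\sum_{e\in P}(eb_e-b_ee)
\]
for some $h\in\C[\widehat P]$ and $b_e\in\Sk(\Sigma)$. Consequently $a_0=h/D$.
\end{enumerate}
\end{lemm}

Up to the direction of twisting, \eqref{eq_eigen} is \eqref{eq_tsuji} with the two values of $\mathrm{arccosh}$ taken to be $\log X_e$ and $\log X_e+2k_e\log(-A)$. From now on we twist in the direction for which \eqref{eq_eigen} holds.

\begin{proof}
Fix $e$, and let $L,R$ be left and right multiplication by $e$. Let $F_m$ be the span of the multicurves meeting $e$ at most $m$ times. On $F_0$ we have $L=R$. For $m\geq1$, let $z$ be the fractional twist by $1/m$ of a turn, cf.\ \cite{ChM}. It permutes the basis of $F_m/F_{m-1}$. When the $m$ crossings with $e$ are resolved, all but two resolutions have a strand turning back. So, with a suitable direction for $z$, on $F_m/F_{m-1}$ we have
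\[
L=A^mz+A^{-m}z^{-1},\qquad R=A^{-m}z+A^mz^{-1},\qquad t_e=z^{-m}.
\]
Over $\F$ the operator $R$ on this quotient satisfies a quadratic equation with roots $-(q^kX_e+q^{-k}X_e^{-1})$, $k=\pm m$. On the corresponding eigenspaces $z^{-1}=-A^mX_e^{\pm1}$.

These roots are distinct for distinct $k\in\Z$, and their differences vanish only for real $X_e$. Hence $R$ is diagonalized on $\Sk_\F$ by Lagrange interpolation, and its $k$-th eigenspace embeds in $\F\otimes F_{|k|}/F_{|k|-1}$. As $t_e$ commutes with $R$, it acts on this eigenspace by \eqref{eq_eigen}. The operators for different $e$ commute, and (1) follows.

On $F_m/F_{m-1}$, the operator $L^2-(A^m+A^{-m})^2$ is divisible by $z-z^{-1}$, hence by $L-R$. Thus
\[
\bigl(e^2-(A^m+A^{-m})^2\bigr)F_m\subset(L-R)F_m+F_{m-1}.
\]
This reduction does not increase the intersection with other curves of $P$. Repeating it for each $e$ gives the expression in (2). The component of $eb_e-b_ee$ with $k=0$ vanishes, so $Da_0=h$.
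\end{proof}

We write $E(a)=a_0$ and extend $E$ to $\Sk_\F$ linearly. For $a\in\Sk(\Sigma)$, the function $E(a)$ is holomorphic near the unit torus, since $D$ does not vanish there.

\subsection{The Hilbert spaces $\Hi_\theta$}
\begin{lemm}\label{lemm_trace}
For $a\in\Sk(\Sigma)$ we have $\YM(a)=\int E(a)\,d\mu_P$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm_measure}, the closure of $\C[\widehat P]$ is $L^2(\mu_P)$. Let $a'$ be the orthogonal projection of $a$ to it. For $f\in\C[\widehat P]$, the trace property and Lemma \ref{lemm_modes}(2) give $\YM(fDa)=\YM(fh)$. Therefore $Da'=h$, that is, $a'=E(a)$.
\end{proof}

For $\theta\in(0,\pi)^n$, let $\mu_{P,\theta}$ be the probability measure on $[0,\pi]^P$ obtained from $\mu_P$ by fixing the puncture angles at $\theta$. Put
\[
\tau_\theta(a)=\int E(a)\,d\mu_{P,\theta}.
\]
By Lemma \ref{lemm_trace}, this is the disintegration of $\YM$ over the puncture loops, and it is continuous in $\theta$. So $\tau_\theta$ is independent of $P$ and invariant under $\PM(\Sigma)$, and $\tau_\theta(a\bar a)\geq0$.

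Let $\Hi_\theta=\Hi_{A,\theta}$ be the resulting Hilbert space. Then $\Hi=\int^\oplus\Hi_\theta$ for a measure equivalent to Lebesgue measure. The shadow formula shows that $\YM$, and hence $\tau_\theta$, vanishes on multicurves with non-zero class in $H_1(\overline\Sigma;\Z/2)$. Thus $\Hi_\theta$ has an orthogonal grading by this group, which gives \eqref{eq_split}.

We write $\Hi_P=L^2(\mu_{P,\theta})\subset\Hi_\theta$. A superscript $0$ on a Hilbert space denotes the orthogonal complement of the constants.

\begin{lemm}\label{lemm_limit}
Let $t_P=\prod_{e\in P}t_e$. As $N\to\infty$, the operators $t_P^N$ on $\Hi_\theta$ converge weakly to the orthogonal projection onto $\Hi_P$.
\end{lemm}

\begin{proof}
For $a,b\in\Sk(\Sigma)$ we have
\begin{equation}\label{eq_pair}
\tau_\theta(t_P^N(a)b)=\int\sum_k\Bigl(\prod_eX_e^{k_e}(-A)^{k_e^2}\Bigr)^NE(a_kb)\,d\mu_{P,\theta}.
\end{equation}
Write this as a contour integral over the unit torus. The sum and the density are holomorphic near the torus, so we may move the contour to $|X_e|=r$ with $r>1$ close to $1$. There the individual terms are regular, and those with $k\neq0$ tend to $0$. The remaining term is $\int E(a)E(b)\,d\mu_{P,\theta}$. Finally, $E(a)$ is the projection of $a$ to $\Hi_P$, since $E$ is $\C[P]$-linear.
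\end{proof}

\section{The calculations on a four-holed sphere}\label{sec_four}

We keep the notation of subsection \ref{subsec_AW}. Write $\Hi_s$ for the Hilbert space of $S$ with boundary parameters $s$, and $\Gamma$ for the group generated by the Dehn twists of $S$. A curve $y$ is a pants decomposition of $S$. It gives a subspace $\Hi_y=L^2(\mu_y)$, with orthogonal projection $E_y$. We identify a polynomial $f$ with $f(-y)\in\Hi_y$. By \eqref{eq_Z}, the density $d\mu_y/d\nu$ is continuous and positive.

\begin{df}
The parameter $s$ is \emph{admissible} if the four $u_i$ are multiplicatively independent, or if three of them are and the fourth equals one of these three.
\end{df}

Suppose that $s$ is admissible. Then each $\zeta\in\Ze_x$ other than $1$ occurs once, and $-\zeta\notin\Ze_x$. The numbers $\zeta^{2m}$, for such $\zeta$ and $m\geq1$, are distinct and non-real. Also $\beta\neq0$, because $(p_1+p_2)(p_3+p_4)\neq0$. The goal of this section is the next statement.

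\begin{thm}\label{thm_local}
Let $s$ and $s'$ be admissible.
\begin{enumerate}
\item The representation of $\Gamma$ on $\Hi_s^0$ is irreducible. If $x,y$ meet twice, then $E_xE_y$ is a non-zero compact operator on $\Hi_s^0$.
\item Let $U:\Hi^0_{A,s}\to\Hi^0_{A',s'}$ be a unitary equivalence. Then $q=q'$, and for each curve $x$ the multisets $\Ze_x$ and $\Ze_x'$ have the same squares. For each curve $y$ there is a sign $\rho$ such that $y\mapsto\rho y$ carries $\mu_y$ to $\mu_y'$, and $U$ is a scalar multiple of this substitution on $\Hi_y^0$.
\end{enumerate}
\end{thm}

\subsection{The continuation of matrix coefficients}

\begin{lemm}\label{lemm_jost}
For $m\geq0$ and non-real $X$, the functional $f\mapsto f(\J(X))_{0m}$ on polynomials is bounded on $\Hi_y$. As a function of $X$ with values in the dual of $\Hi_y$, it is meromorphic on $\C^*$ with only real poles. Moreover $U_k(\J(X))_{0m}$ decays exponentially in $k$, locally uniformly away from a discrete set of real points.
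\end{lemm}

\begin{proof}
For $|Y|<q^{-1}$, consider the equation
\begin{equation}\label{eq_jost}
\varphi(X)=(1+Y^2-Y\beta(X))\varphi(q^2X)-Y^2\gamma(X)\varphi(q^4X),\qquad\varphi(0)=1.
\end{equation}
The operator $\varphi(X)\mapsto\varphi(X)-(1+Y^2)\varphi(q^2X)+Y^2\varphi(q^4X)$ multiplies $X^k$ by $(1-q^{2k})(1-q^{2k}Y^2)$. These factors are bounded away from $0$ for $k\geq1$, and $\beta$ and $\gamma-1$ vanish at $0$. The contraction principle therefore gives a solution among absolutely convergent power series on a small disc, locally uniformly and holomorphically in $Y$. Equation \eqref{eq_jost} continues it to all $X\in\C$, with poles only in $\pm q^{\Z}$. It is holomorphic for $|X|<q$ and has at most simple poles at $\pm q$ and $\pm1$.

Form the Wronskian
\[
W=\varphi(q^2/X)\varphi(X)-Y^2\gamma(q^{-2}X)\varphi(q^4/X)\varphi(q^2X).
\]
By \eqref{eq_jost} at $X$ and at $X^{-1}$, it is invariant under $X\mapsto q^2X$ and $X\mapsto X^{-1}$. Its poles at $\pm1$ are at most simple. The same holds at $\pm q$. Indeed, at $X=\pm q(1+\eta)$, both $\beta(X)\beta(q^2/X)$ and $\gamma(q^{-2}X)$ equal
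\[
-\frac{(p_1\mp p_2)^2(p_3\mp p_4)^2}{4(q-q^{-1})^2\eta^2}+O(\eta^{-1}),
\]
so the double poles cancel. An even elliptic function cannot have a simple pole at a $2$-torsion point. Hence $W$ has no poles, and it is independent of $X$.

To evaluate it, take $X=q\zeta$ with $\zeta\in\Ze_x$ non-real. Then $W=\varphi(q\zeta^{-1})\varphi(q\zeta)$. Put $D_m=Y^mr_m(Y+Y^{-1})$. Iterating \eqref{eq_jost} gives
\[
\varphi(q\zeta)=D_m\varphi(X_m)-Y^2\gamma(X_{m-1})D_{m-1}\varphi(X_{m+1}).
\]
Letting $m\to\infty$, we find $\varphi(q\zeta)=\prod_l(a_lY)_\infty/(q^2Y^2)_\infty$ by Proposition \ref{prop_AW}(2). The same applies to $\zeta^{-1}$. So $W$ has no zero in a disc $|Y|<R$ with $R>1$.

The inverse of a tridiagonal matrix is the product of its left and right solutions divided by their Wronskian. As power series in $Y$, this gives
\[
\sum_{k\geq0}U_k(\J)_{0m}Y^k=\bigl((1+Y^2-Y\J)^{-1}\bigr)_{0m}
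=\frac{Y^m\varphi(q^2/X)\varphi(q^{2m+2}X)}{W}.
\]
The right side is holomorphic for $|Y|<R$, and meromorphic in $X$ with poles in $\pm q^\Z$ of order bounded independently of $Y$. The assertions follow from Cauchy's estimates, since the $U_k$ form an orthonormal basis of $L^2(\nu)$.
\end{proof}

For $\zeta\in\Ze_x\setminus\{1\}$, $i\geq0$ and $m\geq1$, we obtain a bounded functional on $\Hi_y$, given on polynomials by
\[
\ell_{\zeta,i,m}(f)=f(\J(q^{2i+1}\zeta))_{0m}=f(J_\zeta)_{i,i+m}.
\]
It vanishes on polynomials of degree less than $m$, and equals $1$ on monic polynomials of degree $m$.

\begin{lemm}\label{lemm_poly}
If $f\in\Hi_y$ and $\ell_{\zeta,0,m}(f)=0$ for all $m>d$, then $f$ is a polynomial of degree at most $d$.
\end{lemm}

\begin{proof}
For a polynomial $f$, the number $f(J_\zeta)_{0m}$ is the coefficient of $r_m$ in $f$. So it is a non-zero multiple of the integral of $fr_m$ against the measure of Proposition \ref{prop_AW}(1). By continuity this holds for every $f\in\Hi_y$. After subtracting a polynomial of degree at most $d$, we may assume that all these integrals vanish, including the one with $m=0$. Since polynomials are dense and the density of the measure with respect to $\nu$ has no zero, we get $f=0$.
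\end{proof}

\subsection{The expansion of the pairing}
Define a bounded bilinear form on $\Hi_y$ by $\vartheta_N(f,h)=\langle t_x^Nf,\bar h\rangle$. Put
\[
\lambda_{\zeta,i,m}=\zeta^{2m}q^{2m(2i+m+1)}.
\]
For admissible $s$ these numbers are distinct and non-real.

\begin{lemm}\label{lemm_expansion}
Let $s$ be admissible, and let $f,h\in\Hi_y$, at least one of them a polynomial. For each $\varepsilon>0$,
\[
\vartheta_N(f,h)=\sum_{\zeta,i,m}C_{\zeta,i,m}\,\ell_{\zeta,i,m}(f)\,\ell_{\zeta,i,m}(h)\,\lambda_{\zeta,i,m}^N
+\sum_{\lambda\ \mathrm{real}}P_\lambda(N)\lambda^N+O(\varepsilon^N).
\]
Both sums are finite and run over numbers of modulus greater than $\varepsilon$. The $P_\lambda$ are polynomials, and the constants $C_{\zeta,i,m}$ are non-zero and independent of $f,h$.
\end{lemm}

\begin{proof}
In the matrix representation, the entry $a_{00}$ is $\C[x]$-linear in $a$ and vanishes on commutators with $x$. By Lemma \ref{lemm_modes}(2) it equals $E(a)$. Lagrange interpolation in right multiplication by $x$ selects one column, so $E(a_{2m}b)=a_{0m}b_{m0}$, and odd components contribute nothing.

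Assume first that $f,h$ are polynomials. For $m\geq1$ we have
\[
h(\J)_{m0}=h(\J)_{0m}\,\gamma(X_0)\cdots\gamma(X_{m-1}).
\]
The substitution $X\mapsto X^{-1}$ exchanges the terms $m$ and $-m$. Hence \eqref{eq_pair} says that $\vartheta_N(f,h)$ is the sum of the constant $\int E_xf\cdot E_xh\,d\mu_x$ and
\[
\sum_{m\geq1}\Bigl(\oint_{|X|=r}+\oint_{|X|=1/r}\Bigr)
(X^{2m}q^{2m^2})^Nf(\J)_{0m}\,h(\J)_{0m}\prod_{j=0}^{m-1}\gamma(X_j)\,w(X)\frac{dX}{X},
\]
where $w(X)$ is a non-zero multiple of $(X-X^{-1})^2Z(X,u_1,u_2)Z(X,u_3,u_4)$. The sum stops at the smaller of the two degrees. By Lemma \ref{lemm_jost}, the formula remains true when one of $f,h$ is an arbitrary element of $\Hi_y$.

Now shrink the contours to a small circle. By \eqref{eq_Z}, the non-real poles which we cross are the simple poles of $w$ at $X=q^{2i+1}\zeta$. The factors $\gamma(X_j)$ do not vanish there, and $X^{2m}q^{2m^2}=\lambda_{\zeta,i,m}$. The real poles and the constant term give the second sum.
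\end{proof}

An expansion of this form is unique, so we may compare the coefficients of each $\lambda^N$.

\subsection{The equivalences}
\begin{proof}[Proof of Theorem \ref{thm_local}]
We begin with (2), marking the objects attached to $(A',s')$ by primes. Extend $U$ by $U1=1$, and choose curves $x,y$ meeting twice. By Lemma \ref{lemm_limit}, $U$ maps $\Hi_y$ onto $\Hi_y'$. Put $U^th=\overline{U^{-1}\bar h}$. Then
\begin{equation}\label{eq_compare}
\vartheta_N'(Uf,h)=\vartheta_N(f,U^th).
\end{equation}
If $f,h$ are polynomials, Lemma \ref{lemm_expansion} applies to both sides.

Fix a polynomial $f$ and $\zeta'\in\Ze_x'\setminus\{1\}$. The non-real numbers $\lambda$ on the right of \eqref{eq_compare} have $\lambda/|\lambda|$ in the finite set $\{\zeta^{2m}:\zeta\in\Ze_x,\ m\leq\deg f\}$. For large $m$, the number $\zeta'^{2m}$ is outside this set. Taking $h$ monic of degree $m$, we obtain $\ell'_{\zeta',0,m}(Uf)=0$. By Lemma \ref{lemm_poly}, $Uf$ is a polynomial. The same holds for $U^{-1}$, so $U$ and $U^t$ are bijections on polynomials.

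It follows that the sets $\{\lambda_{\zeta,i,m}\}$ and $\{\lambda'_{\zeta',i,m}\}$ coincide. The members of largest modulus in the first set are the $\zeta^2q^4$. Hence $q=q'$, and $\Ze_x$ and $\Ze_x'$ have the same squares.

Fix $\zeta\neq1$ and the element $\zeta'=\pm\zeta$ of $\Ze_x'$, and omit them from the notation. By \eqref{eq_compare}, $\ell'_{i,m}\circ U$ is a non-zero multiple of $\ell_{i,m}$. Lemma \ref{lemm_poly} shows that $U$ preserves degrees. If it multiplies leading coefficients in degree $m$ by $\kappa_m$, then
\begin{equation}\label{eq_kappa}
\ell'_{i,m}\circ U=\kappa_m\ell_{i,m}\qquad(i\geq0,\ m\geq1).
\end{equation}
Since $\beta(0)=0$ and $\gamma(0)=1$, the limit of $\ell_{i,m}(f)$ as $i\to\infty$ is the coefficient of $Y^m$ in $f(Y+Y^{-1})$. Therefore $UT_m-\kappa_mT_m$ is constant.

For $m\geq2$ we have $\ell_{i,m-1}(T_m)=\sum_{j=i}^{i+m-1}\beta(q^{2j+1}\zeta)$. So \eqref{eq_kappa} gives
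\[
\kappa_m\sum_{j=i}^{i+m-1}\beta'(q^{2j+1}\zeta')=\kappa_{m-1}\sum_{j=i}^{i+m-1}\beta(q^{2j+1}\zeta).
\]
The rational functions $\beta,\beta'$ are non-zero and have real coefficients. Letting $i\to\infty$, we see that $\kappa_m/\kappa_{m-1}$ is the real number
\[
\rho=\lim_{X\to0}\beta(X)/\beta'(\zeta'\zeta^{-1}X),
\]
which is independent of $m$. In both Hilbert spaces the distance from $T_m$ to the constants tends to $\sqrt2$. Hence $|\kappa_m|\to1$ and $\rho=\pm1$. Modulo constants, $U$ is therefore a multiple of the substitution $y\mapsto\rho y$. This substitution multiplies all variances by the same factor. Applying this to indicator functions of small intervals, we see that it carries $\mu_y$ to $\mu_y'$. We have proved (2).

For (1), let $U$ be a unitary operator on $\Hi_s^0$ commuting with $\Gamma$. In the argument above, $\zeta'=\zeta$ and $\rho=1$. So $U$ is scalar on each $\Hi_y^0$. If $x,y$ meet twice, then $E_x(-y)=\beta$ is not constant. Thus $\Hi_x^0$ and $\Hi_y^0$ are not orthogonal, and the two scalars agree. The Farey graph is connected and the spaces $\Hi_y$ span $\Hi_s$, so $U$ is scalar.

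Finally, the functions $E_xU_k=U_k(\J)_{00}$ are holomorphic in a fixed annulus around the unit circle, by Lemma \ref{lemm_modes}(2). By Lemma \ref{lemm_jost} and the maximum principle, they decay exponentially on the circle. Hence $E_xE_y$ is Hilbert--Schmidt.
\end{proof}

\subsection{The once-punctured torus}
This surface contains no four-holed sphere, but the same calculation applies to it.

\begin{prop}\label{prop_torus}
Let $(g,n)=(1,1)$ and $\theta,\theta'\notin\pi\Q$. Then $\Hi_\theta^+$ and $\Hi_\theta^-$ are irreducible and inequivalent. If $\Hi^\pm_{A,\theta}\simeq\Hi^\pm_{A',\theta'}$ for one choice of sign, then $q=q'$ and $\theta'\in\{\theta,\pi-\theta\}$.
\end{prop}

\begin{proof}
Let $x,y$ meet once, and put $u=\exp(i\theta)$. The matrix representation \cite{BP,MP} now has
\[
X_j=q^jX,\qquad\beta=0,\qquad\gamma(X)=\frac{(1-quX^2)(1-qu^{-1}X^2)}{(1-X^2)(1-q^2X^2)}.
\]
At $X^2=q\zeta$, with $\zeta=u^{\pm1}$, the block $J_\zeta$ is the Askey--Wilson matrix with parameters $\pm(q\zeta)^{1/2}$, $\pm q(q\zeta)^{1/2}$.

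In Lemma \ref{lemm_jost}, replace the step $q^2$ by $q$. Then $\varphi$ and $W$ are functions of $X^2$. Modulo periods, the only possible pole of $W$ is a simple one at $X^2=1$, and evenness excludes it. The rest of that proof is unchanged.

Define $\vartheta_N$ using $t_x^{2N}$. The density is a multiple of $(X-X^{-1})^2Z(X,X,u)$. Its non-real poles in the unit disc are at $X^2=q^{2i+1}\zeta$, and the poles $\pm X$ contribute equally. So Lemma \ref{lemm_expansion} holds with
\[
\lambda_{\zeta,i,m}=\zeta^mq^{m(2i+m+1)}.
\]

Let $U$ be a unitary operator on $\Hi_\theta^0$ commuting with the mapping class group. As before we obtain \eqref{eq_kappa}, and $UT_m-\kappa_mT_m$ is constant. For $m\geq3$ and large $i$,
\[
\ell_{i,m-2}(T_m)=\sum_{j=i-1}^{i+m-2}\bigl(\gamma(q^j(q\zeta)^{1/2})-1\bigr)\neq0,
\]
because $\gamma(X)=1+|1-qu|^2X^2+O(X^4)$. Thus $\kappa_m=\kappa_{m-2}$. All curves lie in one orbit and their powers span $\Hi_\theta$. So $U$ is scalar on each of $\Hi_\theta^\pm$, which gives the first assertion.

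An equivalence $\Hi^\pm_{A,\theta}\simeq\Hi^\pm_{A',\theta'}$ again preserves polynomials, hence the set of non-real $\lambda$ which occur. These are the $\lambda_{\zeta,i,m}$ with $m$ odd for $\Hi^-$, and with $m$ even for $\Hi^+$. The largest ones are $u^{\pm1}q^2$ and $u^{\pm2}q^6$ respectively, and the second assertion follows.
\end{proof}

\section{The decomposition of $\rho_A$}\label{sec_main}

We call $\theta$ \emph{generic} if $\pi,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$.

\begin{thm}\label{thm_main}
Let $0<|A|,|A'|<1$, and let $\theta,\theta'$ be generic.
\begin{enumerate}
\item The representation $\Hi_\theta^+$ of $\PM(\Sigma)$ is irreducible. If $g\geq1$, then $\Hi_\theta^-$ is irreducible and not equivalent to $\Hi_\theta^+$.
\item Suppose that $\Hi^\pm_{A,\theta}\simeq\Hi^\pm_{A',\theta'}\neq0$ for one choice of sign. Then $|A|=|A'|$, and $\theta'$ lies in a finite set determined by $\theta$. Unless $(g,n)$ is $(0,4)$ or $(1,2)$, we have $\theta_i'\in\{\theta_i,\pi-\theta_i\}$ for every $i$.
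\end{enumerate}
\end{thm}

The cases $(0,4)$ and $(1,1)$ follow from Theorem \ref{thm_local} and Proposition \ref{prop_torus}. In the proof we therefore assume $3g-3+n\geq2$.

\subsection{A lemma on direct integrals}
To apply Theorem \ref{thm_local} to a family of four-holed spheres, we use an argument of the kind introduced by Effros \cite{Ef}.

\begin{lemm}\label{lemm_effros}
Let $(H_s)$ be a Borel field of separable Hilbert spaces over a standard measure space. Let $\mathfrak A$ be a countable unital $*$-algebra over $\Q(i)$ of bounded Borel operator fields, acting irreducibly on every $H_s$. Assume that some $K\in\mathfrak A$ is compact and non-zero on every $H_s$. Let $F$ be a bounded Borel field such that every unitary $H_s\to H_{s'}$ intertwining $\mathfrak A$ also intertwines $F$. Then $F$ commutes with every operator on $\int^\oplus H_s$ which commutes with $\mathfrak A$.
\end{lemm}

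\begin{proof}
Let $\mathfrak N$ be the von Neumann algebra generated by $\mathfrak A$. For $a\in\mathfrak A$ and $t>0$, take the spectral projection of $a^*a$ for $(t^2,\infty)$. By irreducibility of the fibres, its central support in $\mathfrak N$ is the indicator function of $\{s:\|a_s\|>t\}$. So $\mathfrak N$ contains all bounded measurable functions of $\mathbf n(s)=(\|a_s\|)_{a\in\mathfrak A}$.

An irreducible $C^*$-algebra containing a non-zero compact operator contains all compact operators, and all its faithful irreducible representations are equivalent \cite[4.1.10]{Di}. Hence the fibres at $s$ and $s'$ are equivalent whenever $\mathbf n(s)=\mathbf n(s')$.

Let $b\in\mathfrak AK$ and $\varepsilon>0$. For each $s$, choose the first $a$ in an enumeration of $\mathfrak A$ with $\|F_sb_s-a_s\|<\varepsilon$. This choice is Borel and depends only on $\mathbf n(s)$, so it is a measurable function of $\mathbf n(s)$. Patching these elements gives an element of $\mathfrak N$ within $\varepsilon$ of $Fb$. Thus $Fb\in\mathfrak N$. If $T$ commutes with $\mathfrak A$, then $TFb=FbT=FTb$. The ranges of the operators $b$ span a dense subspace, so $TF=FT$.
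\end{proof}

\subsection{The restriction to a pants decomposition}
Let $e$ be a curve of a pants decomposition $P$ which bounds two different pairs of pants. Their union is a four-holed sphere $S_e$, with twist group $\Gamma_e$. Let $\Hi_{S_e}\subset\Hi_\theta$ be the closed span of $\C[P\setminus e]\,\Sk(S_e)$. The product form of $\mu_P$ gives
\begin{equation}\label{eq_fibre}
\Hi_{S_e}=\int^\oplus\Hi_{s}.
\end{equation}
The integral is over the angles of $P\setminus e$, and $s$ is the boundary parameter of $S_e$. Since $\Sigma$ has a puncture, at most one pair of boundary components of $S_e$ is glued together. So $s$ is admissible almost everywhere. Let $Q_e$ be the projection onto the fibrewise constants. By Theorem \ref{thm_local}, these are the $\Gamma_e$-invariant vectors of $\Hi_{S_e}$.

Choose $P$ so that each of its curves bounds two different pairs of pants. This is possible, since a loop of the dual graph is removed by a Whitehead move on the adjacent edge. Put $\Omega=[0,\pi]^P$. For $\epsilon\in\{\pm1\}^P$, let $\omega^\epsilon$ be obtained from $\omega\in\Omega$ by replacing $\omega_e$ with $\pi-\omega_e$ whenever $\epsilon_e=-1$.

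The \emph{$e$-label} of $\omega$ consists of the following data:
\begin{itemize}
\item the number $q$;
\item the multiset of squares of $\Ze_x$, for each of the three ways in which a curve $x\subset S_e$ can divide the boundary;
\item the pair formed by $\omega_e$ and the conditional measure $\mu_e$ in this variable, up to simultaneous reflection in $\pi/2$.
\end{itemize}
It depends continuously on $\omega$. Let $R_e\subset\Omega\times\Omega$ be the closed set of pairs $(\omega,\omega')$ such that the $e$-label of $\omega$ for $(A,\theta)$ equals the $e$-label of $\omega'$ for $(A',\theta')$.

\begin{lemm}\label{lemm_pants}
Let $T:\Hi_{A,\theta}\to\Hi_{A',\theta'}$ be bounded and $\PM(\Sigma)$-equivariant. There are constants $c$ and $c_\epsilon$ such that
\[
(Tf)(\omega)=c\,\langle f,1\rangle+\sum_\epsilon c_\epsilon f(\omega^\epsilon)\qquad(f\in\Hi_P).
\]
If $c_\epsilon\neq0$, then $(\omega^\epsilon,\omega)\in R_e$ for all $\omega$ and $e$.
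\end{lemm}

\begin{proof}
By Lemma \ref{lemm_limit}, $T$ maps $\Hi_P$ to $\Hi_P'$. Its compression $\Hi_{S_e}\to\Hi'_{S_e}$ is $\Gamma_e$-equivariant, so it intertwines $Q_e$ and the fibrewise projections $E_x$.

Let $F$ be a continuous function of the $e$-label with values in $[0,1]$. Apply Lemma \ref{lemm_effros} to the disjoint union of the two families of spaces $\Hi_s^0$ in \eqref{eq_fibre}, with $\mathfrak A$ generated by $\Gamma_e$ and the $E_x$. The operator field is the compression of multiplication by $F$ to $\Hi_e^0$, extended by zero. Theorem \ref{thm_local} supplies the hypotheses. We conclude that $T$ intertwines $(1-Q_e)F(1-Q_e)$ on $\Hi_P$.

Suppose that $Q_ef=0$ and that $F=1$ on the support of $f$. Then $\|Tf\|^2=\int F|Tf|^2$, so $F=1$ on the support of $Tf$. Varying $F$, we find that every point in the support of $Tf$ is $R_e$-related to a point in the support of $f$. The same holds for $T^*$.

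Let $w_P$ be the density of $\mu_{P,\theta}$. On the interior of $\Omega\times\Omega$, define a distribution $k$ by
\[
k(\phi\otimes\psi)=\int T(\phi/w_P)\,\psi\,d\omega'.
\]
If $\phi$ is an $\omega_e$-derivative of a test function, then $Q_e(\phi/w_P)=0$. So the union $N_e$ of the supports of $\partial k/\partial\omega_e$ and $\partial k/\partial\omega_e'$ is contained in $R_e$.

Let $d\in P$ be a boundary curve of $S_e$. Near a point outside $N_d$, the distribution $k$ is independent of $\omega_d$. If this point were in $N_e$, then $R_e$ would contain a segment along which only $\omega_d$ varies. This is impossible, since the $e$-label determines $\omega_d$ up to finitely many values. Hence $N_e\subset N_d$. The dual graph is connected, so all the sets $N_e$ coincide and lie in $R=\bigcap_eR_e$.

The set $R$ is contained in the union of the graphs of the maps $\omega\mapsto\omega^\epsilon$. These have codimension $|P|\geq2$, so the complement of $R$ is connected and $k$ is a constant $c$ there. The operator $T'=T-c\langle\cdot,1\rangle1$ is thus supported on $R$. A bounded operator on an $L^2$-space which does not increase supports is a multiplication operator. Applying this locally, where the points $\omega^\epsilon$ are distinct, we get
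\[
(T'f)(\omega)=\sum_\epsilon c_\epsilon(\omega)f(\omega^\epsilon).
\]
Here $c_\epsilon$ is measurable and vanishes almost everywhere on the set where $(\omega^\epsilon,\omega)\notin R$.

It remains to show that $c_\epsilon$ is constant. Let $\tilde\epsilon$ differ from $\epsilon$ only at $e$. Since $T'$ preserves the functions independent of $\omega_e$, the sum $c_\epsilon+c_{\tilde\epsilon}$ is independent of $\omega_e$. For admissible $s$, the measure $\mu_e$ is not symmetric under reflection, as its density has a pole at $q\zeta$ but none at $-q\zeta$. By the last entry of the $e$-label, one of $c_\epsilon,c_{\tilde\epsilon}$ therefore vanishes on almost every line in the direction $\omega_e$. So $c_\epsilon$ is independent of $\omega_e$, for every $e$.
\end{proof}

\subsection{The irreducible constituents}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\Lambda\subset H_1(\overline\Sigma;\Z/2)$ be spanned by the curves of $P$. For $\xi\in\Lambda$, let $\Hi^0_{P,\xi}$ be the part of $\Hi_P^0$ of degree $\xi$, and let $V_\xi$ be the closed span of its $\PM(\Sigma)$-translates.

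We first show that
\begin{equation}\label{eq_span}
V_0=\Hi_\theta^+,\qquad\overline{\textstyle\sum_{\xi\neq0}V_\xi}=\Hi_\theta^-.
\end{equation}
A \emph{move} replaces a curve $e$ of a pants decomposition $P_1$ by another curve of $S_e$, giving $P_2$. It does not change $\Lambda$. By \eqref{eq_fibre} and Theorem \ref{thm_local}(1), the $\Gamma_e$-translates of $\Hi_{P_1}$ span $\Hi_{S_e}$, which contains $\Hi_{P_2}$. The group $\Gamma_e$ preserves each graded piece of $\Hi_{S_e}$. So $V_\xi$ contains $\Hi^0_{P',\xi}$ for every $P'$ obtained from $P$ by moves.

Connected trivalent graphs with the same genus and the same labelled legs are related by Whitehead moves, cf.\ \cite{HT}. Hence every pants decomposition is a $\PM(\Sigma)$-translate of such a $P'$. Every multicurve is a monomial in some pants decomposition and the puncture loops, and \eqref{eq_span} follows.

Next we show that for $\xi\neq0$ the space $V_\xi$ contains all non-separating curves. Among the $P'$, choose one in which $\xi$ is a sum of as few curves as possible. Suppose that at least two are needed, and take two which are closest in the dual graph. Moves along a shortest path between them make them bound a common pair of pants, without changing any curve in the sum. Their sum is then the class of the third boundary component, contrary to minimality. So $\xi$ is the class of one curve of $P'$. This curve is non-separating and lies in $V_\xi$, and all non-separating curves form one orbit.

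To prove (1), let $T$ commute with $\PM(\Sigma)$ on $\Hi_\theta$, and apply Lemma \ref{lemm_pants}. If $c_\epsilon\neq0$, then $\omega\mapsto\omega^\epsilon$ preserves all the conditional measures $\mu_e$. Extend $\epsilon$ by $1$ on the punctures. The poles of the density of $\mu_e$ coming from an adjacent pair of pants are multiplied by the product of $\epsilon$ over its three boundary components. Since $-\zeta\notin\Ze_e$ for $\zeta\in\Ze_e$, this product is $1$.

Thus the curves with $\epsilon_e=-1$ form a cycle modulo $2$ in the dual graph. Intersection with this cycle is a class in $H^1(\overline\Sigma;\Z/2)$, and $\omega\mapsto\omega^\epsilon$ acts on $\Hi^0_{P,\xi}$ by the sign which this class assigns to $\xi$. So $T$ is scalar on $\Hi^0_{P,\xi}$, hence on $V_\xi$. The spaces $V_\xi$ with $\xi\neq0$ have a common non-zero vector, so their scalars agree. By \eqref{eq_span}, $T$ is scalar on each summand of \eqref{eq_split}. This gives (1).

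To prove (2), extend the equivalence by zero to an operator $T$. By \eqref{eq_span} it does not vanish on $\Hi_P^0$, so some $c_\epsilon$ is non-zero. Then $q=q'$. Reflections of $\omega$ do not change the squares of the multisets $\Ze_x$, so these squares agree for $(\omega,\theta)$ and $(\omega,\theta')$, for all $\omega$.

Given the $i$-th puncture, choose $S_e$ having it as a boundary component. Since $|P|\geq2$, another boundary component is a curve $d\in P$. Let $x\subset S_e$ enclose these two. As functions of $\omega$, the squares of members of $\Ze_x$ which are constant multiples of $X_d^2$ are $X_d^2\exp(\pm2i\theta_i)$. The only exception occurs when the other two boundary components are $d$ and a puncture. Then $(g,n)=(1,2)$, and both punctures appear. Hence $\theta_i'\in\{\theta_i,\pi-\theta_i\}$, up to exchanging the punctures when $(g,n)=(1,2)$.
\end{proof}

\begin{cor}\label{cor_main}
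Let $0<|A|<1$ and $3g-3+n\geq1$. Then $\rho_A$ has the decomposition \eqref{eq_integral}. For generic $\theta$, each non-zero $\Ind\,\Hi_\theta^\pm$ is irreducible if $(g,n)\neq(0,4),(1,2)$, and is a finite sum of irreducibles in these two cases. Every irreducible subrepresentation of $\rho_A$ lies in $\mathcal B$ and is finite-dimensional.
\end{cor}

\begin{proof}
The group $\M(\Sigma)/\PM(\Sigma)$ permutes the coordinates of $\theta$, freely outside a null set. Together with \eqref{eq_split}, this gives \eqref{eq_integral}. A representation induced from an irreducible representation of a normal subgroup of finite index is a finite sum of irreducibles. It is irreducible if the conjugates under the quotient group are pairwise inequivalent. Outside the two exceptional cases, this holds by Theorem \ref{thm_main}(2).

Suppose that an irreducible subrepresentation is not contained in $\mathcal B$. Projecting to $\mathcal B^\perp$ and restricting to $\PM(\Sigma)$, we obtain an irreducible subrepresentation $W$ of $\int^\oplus\Hi_\theta^0$. Its isotypic component is invariant under multiplication by bounded functions of $\theta$. Disintegrating it, we find that $W$ occurs in $\Hi_\theta^0$ for a set of $\theta$ of positive measure. This contradicts Theorem \ref{thm_main}. Finally, $\M(\Sigma)$ acts on $\mathcal B$ through the finite group of permutations of the punctures.
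\end{proof}

\end{document}
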